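# The non-relativistic limit of the Klein–Gordon field on Schwarzschild for all times: a decay law for gravitational atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the limit $c\to\infty$ of the free Klein–Gordon field on the Schwarzschild exterior is uniform in time once the hydrogenic levels are replaced by resonances. Below a single threshold for the coupling $\alpha=GMm/\hbar c$, every level $(n,l)$ has one resonance $z_{nl}$ attached to it, up to the accumulation point of the levels and for all angular momenta. On the whole bound-state subspace of the gravitational hydrogen atom, the compressed Boulware evolution equals $\sum e^{-itz_{nl}/\hbar}\Pi_{nl}$ up to an operator of norm $O(\alpha^2)$, for all $t\ge0$. The exponent $2$ is optimal. The absorbed part of the state is identified with the same accuracy. For arbitrary square-integrable data, the evolution outside the near-horizon region is approximated, uniformly in $t\geq 0$, by a contraction semigroup made of damped levels and undamped Coulomb scattering states. The two-point functions of the Boulware state are approximated in the same way, uniformly in the time separation.

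## I. Introduction

### A. The problem

In the non-relativistic limit a massive scalar field outside a Schwarzschild black hole becomes a hydrogen atom. Pachón [1] proved that the one-particle evolution $e^{-itP_c/\hbar}$, with the rest energy removed, converges strongly on compact time intervals to that of
$$H_S=-\frac{\hbar^2}{2m}\nabla^2-\frac{GMm}{r}.$$
He also proved that each fixed level $E_n$ is, for each fixed $l$, the limit of a resonance $z_{nl}$ whose width is of order $\alpha^{4l+3}$ in atomic units.

These two results leave a gap. The survival amplitude of one level is controlled in Ref. [1] with error $C(1+t)\alpha^{1/2}$. That bound is lost at $t\sim\alpha^{-1/2}$, long before the expected decay time $\alpha^{-(4l+3)}$. The first open problem of Ref. [1] asks for an exponential decay law for one level, with an error that vanishes as $c\to\infty$ uniformly in $t\ge0$. We prove such a law for all levels at once, in operator norm and with the optimal rate, and we extend the uniform approximation to all initial states.

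### B. Results

*Resonances.* There is one $\alpha_0>0$ such that, for $\alpha\le\alpha_0$, every pair $n>l\ge0$ has a resonance with $|z_{nl}-E_n|\le C\alpha^2/((l+1)n^3)$ in atomic units. The map that sends hydrogen eigenfunctions to the exterior parts of the resonant states is within $O(\alpha^2)$ of the identity in operator norm (Theorem 1).

*Decay law.* Let $\Pi_{nl}$ be the hydrogenic eigenprojections, $\Pi$ their sum, and $\mathcal U_c$ the density map of Ref. [1]. Theorem 2 gives
$$C^{-1}\alpha^2\le\sup_{t\ge0}\Big\|\Pi\,\mathcal U_ce^{-itP_c/\hbar}\mathcal U_c^*\,\Pi-\sum_{n>l\ge0}e^{-itz_{nl}/\hbar}\,\Pi_{nl}\Big\|\le C\alpha^2 .$$
It also describes the full state, including the wave that falls towards the horizon.

*Arbitrary states.* Scattering states are not absorbed in the limit, and their dynamics is approximated for all times when radii are measured by the tortoise coordinate (Theorem 3). The black hole therefore empties the bound states one angular momentum at a time (Corollary 1). The two-point functions are approximated uniformly in time (Corollary 2).

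### C. Relation to previous work

*Non-relativistic limits.* The closest work is Ref. [1]. Our Theorem 1 makes its location of the resonances uniform in $n$ and $l$. Our Theorems 2 and 3 remove the restriction on time from its Corollary 1 and Theorem 2. Hassell, Jia, Sussman and Vasy [2] obtain the rate $c^{-2}$ on backgrounds without horizon, on bounded time intervals, and globally in weighted space-time norms for coefficients that decay in time.

*Gravitational atoms.* The levels and widths were found by matched asymptotics [3,4]. Barranco et al. [5] used Green's functions and numerical evolutions to show that sums of quasi-bound states describe the field at late times. At fixed $c$ and $l$, Pasqualotto, Shlapentokh-Rothman and Van de Moortel [6] proved that localised data have a $t^{-5/6}$ tail. Our errors are absolute, so the decay law is compatible with such tails.

*Decay laws.* Exponential laws with errors uniform in time are classical for a single resonance, or finitely many, of a Schrödinger operator [7–9]. The idea of following a truncated Gamow function in time is taken from Skibsted [7]. The discrete Hilbert transform was used to control infinitely many perturbed eigenfunctions by Adduci and Mityagin [10] and by Mityagin and Siegl [11]. The relation between the Coulomb and Morse operators used in Appendix B is also classical [12,13].

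*What is new.* Here the levels accumulate at a threshold, the perturbation is singular, and the widths have no positive lower bound. We know of no earlier decay law on a black-hole exterior that is uniform in time in the limit $\alpha\to0$. The main step is an exact replacement of the horizon by a small energy-dependent potential, with bounds uniform in all quantum numbers (Lemma 1). The passage from resonances to dynamics then uses an energy estimate, and needs no bound on the continued resolvent of $P_c$.

Section II fixes notation and removes the horizon. Sections III and IV treat the resonances and the decay law, and Sec. V treats arbitrary states. The appendices contain two uniform estimates, one for the near zone and one for the Coulomb resolvent.

## II. Setting

### A. Partial waves and identification maps

We use units $\hbar=m=GM=1$, so that $\alpha=1/c$, $r_s=2\alpha^2$ and $E_n=-1/2n^2$. Put
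$$N^2=1-\frac{r_s}{r},\qquad \Delta=r(r-r_s),\qquad x=r+r_s\ln\Big(\frac r{r_s}-1\Big),\qquad \lambda=l+1,\qquad \Lambda=l(l+1).$$
Throughout, $\alpha\le\alpha_0$ with $\alpha_0$ a sufficiently small absolute constant. Except in Sec. V, constants $C$ do not depend on $\alpha,n,l$ or $t$. Inner products are antilinear in the first argument.

Writing modes as $r^{-1}w(x)Y_{lm}$ identifies the Boulware one-particle space with $\mathcal K_c=\bigoplus_{l,m}L^2(\mathbb R,dx)$. The field equation is $\partial_t^2w+K_cw=0$, where
$$K_c=c^4+2c^2S_c\ge0,\qquad S_c=-\tfrac12\partial_x^2+W_l,\qquad W_l=\frac{N^2}{2}\Big(\frac{\Lambda}{r^2}+\frac{r_s}{r^3}\Big)-\frac1r .$$
The Hamiltonian with the rest energy removed is
$$P_c=\sqrt{K_c}-c^2=F_c(S_c),\qquad F_c(s)=c\sqrt{c^2+2s}-c^2 .$$

Likewise $L^2(\mathbb R^3)=\bigoplus_{l,m}L^2((0,\infty),dr)$. In each sector $H_S$ acts as the Friedrichs realisation of
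$$H_l=-\tfrac12\partial_r^2+\frac{\Lambda}{2r^2}-\frac1r ,$$
with real normalised eigenfunctions $u_{nl}$, $n>l$. Let $\Pi_{nl}$ project onto the states with quantum numbers $n,l$, and let $\Pi=\sum\Pi_{nl}$.

The density map $\mathcal U_c:\mathcal K_c\to L^2(\mathbb R^3)$ is the isometry $w\mapsto w/N$, extended by zero to $r\le r_s$. We write $\chi_c$ for the indicator function of $\{r>2r_s\}$. All these maps preserve the sectors $(l,m)$.

### B. Resonances

For complex $s$ with $|s|\le1$ put $k=(c^2+2s)^{1/2}$, $z=F_c(s)=ck-c^2$ and $\tau=-ikr_s=O(\alpha)$. The substitution $w=rN^{2\tau}g$ turns the differential equation $(S_c-s)w=0$ into
$$(\Delta g')'+2\tau r_sg'=(\Lambda-b)g,\qquad b=\frac{k^2r_s^3}{r}+2(r+r_s)+2s(r^2+rr_s+r_s^2),\tag{1}$$
where primes are $r$-derivatives. The *ingoing solution* is the one for which $g$ is analytic and non-zero at $r_s$. With $g(r_s)=1$ it is holomorphic in $s$.

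For $s\notin[0,\infty)$, the point $z$ is a *resonance* of angular momentum $l$ if the ingoing solution is square integrable at $+\infty$. These points are the poles of the continued cut-off resolvent of $P_c$ (Ref. [1], Theorem 3(a) and its proof).

The function $v=Nw=\Delta^{1/2}N^{2\tau}g$ satisfies
$$v''+V_cv=0,\qquad V_c=\frac{2r+2sr^2}{(r-r_s)^2}-\frac{\Lambda}{\Delta}+\frac{r_s^2}{4\Delta^2}.\tag{2}$$
For $r_s=0$ this is the Coulomb equation, with $V_\infty=2s+2/r-\Lambda/r^2$. We denote its regular solution by $v_0=rg_0$, where $g_0=r^l(1-r/\lambda+O(r^2))$.

We work in the discs
$$D_n=\{s:\ |s-E_n|\le 1/(8n^3)\}.$$
Since $E_{n+1}-E_n\ge3/(8n^3)$, they are disjoint. On $D_n$ one has $|s|<n^{-2}\le\lambda^{-2}$.

### C. Exact removal of the horizon

Put $r_0=\lambda^2/200$. For $l\geq1$ this radius lies inside the centrifugal barrier of every level with angular momentum $l$.

**Lemma 1 (Exact removal of the horizon).** *Let $n>l$ and $s\in D_n$. There is a potential $Y(r,s)$, holomorphic in $s$ and zero for $r<r_0/2$, with*
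$$|Y|\le Cr_s\,(r^{-2}+n^{-2}r^{-1}),\tag{3}$$
*such that $F_c(s)$ is a resonance if and only if $H_l+Y(s)-s$ has a non-trivial kernel. That kernel is spanned by a function $\tilde v$ equal to $v$ on $[r_0,\infty)$. With $M=|g(r_0)|$,*
$$|\tilde v|\le CMr\ \text{ on }(0,r_0],\qquad |v|\le CMr\ \text{ and }\ |v-\tilde v|\le CM\lambda r_s\ \text{ on }[2r_s,r_0],\tag{4}$$
$$\lambda M^2\le C\int_0^{r_0}|\tilde v|^2r^{-2}\,dr.\tag{5}$$

*Proof.* Let $\beta=v'/v$, $\beta_0=v_0'/v_0$ and $d=\beta-\beta_0$. By Lemma A1 these are defined on $[2r_s,r_0]$, where
$$|\beta_0|\le C\lambda/r,\qquad |d|\le C\lambda r_s/r^2 .$$
Choose a smooth $\xi$ with $0\le\xi\le1$, $\xi=0$ for $r\le r_0/2$, $\xi=1$ for $r\ge r_0$, and $|\xi'|\le C/r_0$. Set $\tilde v=v$ on $[r_0,\infty)$ and
$$\tilde v(r)=v(r_0)\exp\Big(-\int_r^{r_0}(\beta_0+\xi d)\Big),\qquad 0<r\le r_0 .$$
The Riccati equations for $\beta$ and $\beta_0$ give $d'+2\beta_0d+d^2=V_\infty-V_c$. Hence $\tilde v''+V_\infty\tilde v=2Y\tilde v$ with
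$$2Y=\xi(V_\infty-V_c)+\xi'd-\xi(1-\xi)d^2 .$$
For $r\ge r_0/2$ one has $\lambda^2\le400r$, so (2) gives $|V_c-V_\infty|\le Cr_s(r^{-2}+|s|/r)$. The two terms containing $d$ are $O(r_s/r^2)$. This proves (3).

On $(0,r_0/2)$ the function $\tilde v$ is a multiple of $v_0$, and so is every element of the kernel. The kernel is therefore non-trivial exactly when $\tilde v$, or equivalently $w$, is square integrable at infinity.

We have $|v(r_0)|\asymp r_0M$, and $\int_0^{r_0}|\xi d|\le C$. The bounds $|v|,|\tilde v|\le CMr$ thus follow from Lemma A1(i). They imply the last bound in (4) for $r\le\lambda r_s$. For larger $r$ it follows from
$$\tilde v/v=\exp\int_r^{r_0}(1-\xi)d=1+O(\lambda r_s/r).$$
Finally, $|\tilde v'/\tilde v|\le C\lambda/r_0$ on $[r_0/2,r_0]$. So $|\tilde v|\ge C^{-1}r_0M$ on an interval of length $r_0/2\lambda$, which gives (5). ∎

## III. Gravitational atoms at all quantum numbers

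**Theorem 1 (Resonances and resonant states).** *For $\alpha\le\alpha_0$ the following hold for all $n>l\ge0$.*

*(a) There is exactly one resonance $z_{nl}$ of angular momentum $l$ in $F_c(D_n)$. It satisfies*
$$\operatorname{Im}z_{nl}<0,\qquad |z_{nl}-E_n|\le\frac{C\alpha^2}{\lambda n^3}.$$

*(b) The corresponding ingoing solutions $w_{nl}$ can be normalised so that the functions $y_{nl}=\chi_cw_{nl}/N$ satisfy*
$$\Big\|\sum_{n>l}a_n(y_{nl}-u_{nl})\Big\|_{L^2(dr)}\le C\alpha^2\|a\|_{\ell^2}.\tag{6}$$

*(c) With this normalisation and $k=c+z_{nl}/c$, for $x\le2r_s$,*
$$|w_{nl}|\le\frac{Cr_s}{\lambda n^{3/2}}\,e^{x\operatorname{Im}k},\qquad |\partial_xw_{nl}+ikw_{nl}|\le\frac{C\lambda^2}{r_s}\,e^{x/r_s}|w_{nl}|.\tag{7}$$

*Proof.* Fix $l$ and drop it from the notation. We multiply $Y$ by a complex coupling $\zeta$, prove bounds on a large disc in $\zeta$, and recover smallness at $\zeta=1$ from the Schwarz lemma.

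*The eigenvalue problem.* Let $B=\lambda^{1/2}r^{-1}+n^{-3/2}$, and let $R^\perp(s)$ be the resolvent of $H_l$ on the orthogonal complement of $u_n$, extended by zero. Lemma B1 gives
$$\|Bu_n\|\le Cn^{-3/2},\qquad \|BR^\perp(s)B\|\le C\qquad(s\in D_n).\tag{8}$$
Since $n^{-2}r^{-1}\le r^{-2}+n^{-4}$ and $n\ge\lambda$, (3) gives $Y=B\hat YB$ with $\|\hat Y\|_\infty\le Cr_s/\lambda$.

Let $|\zeta|\le\rho:=\varepsilon\lambda/r_s$, where $\varepsilon$ is a small absolute constant. We choose $\alpha_0$ so that $\rho>1$. The equation $(H_l+\zeta Y(s)-s)G=0$ is equivalent to
$$G=\langle u_n,G\rangle u_n-\zeta R^\perp(s)YG,\qquad (s-E_n)\langle u_n,G\rangle=\zeta\langle u_n,YG\rangle .$$
For small $\varepsilon$ the operator $1+\zeta BR^\perp B\hat Y$ has an inverse of norm at most $2$. The first equation therefore determines $G$ from $\langle u_n,G\rangle$. A non-zero solution exists exactly when
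$$s-E_n=\zeta\big\langle Bu_n,\ \hat Y(1+\zeta BR^\perp B\hat Y)^{-1}Bu_n\big\rangle.\tag{9}$$
The right side is holomorphic in $(s,\zeta)$. It is bounded by $C|\zeta|r_s/(\lambda n^3)$, which is at most $1/(16n^3)$ for small $\varepsilon$.

By Rouché's theorem, (9) has exactly one root $s_n(\zeta)$ in $D_n$, and it is simple. The root is thus holomorphic in $\zeta$, and so is the eigenfunction $G_n(\zeta)$ normalised by $\langle u_n,G_n\rangle=1$. We have $G_n(0)=u_n$ and $\|BG_n\|\le Cn^{-3/2}$, that is,
$$\|G_n\|\le C,\qquad \|G_n/r\|\le C(\lambda n^3)^{-1/2}.\tag{10}$$

*(a)* Take $\zeta=1$ and apply Lemma 1. The bound on $z_n-E_n$ follows from (9) and $|F_c(s)-s|\le C\alpha^2|s|^2$.

If $\operatorname{Im}k>0$, then $w_n$ is a square-integrable eigenfunction of $S_c$ with non-real eigenvalue, which is impossible. If $k$ is real, the current $\operatorname{Im}(\bar w_n\partial_xw_n)$ is constant. It tends to $0$ at $+\infty$ and to $-kr_s^2|g(r_s)|^2\ne0$ at $-\infty$, which is again impossible. Hence $\operatorname{Im}z_n<0$.

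*The Gram matrix.* We claim that, for $|\zeta|\le\rho$ and finitely supported $a$,
$$\Big\|\sum_na_nG_n(\zeta)\Big\|\le C\|a\|.\tag{11}$$
Put $f_n=\zeta Y(s_n)G_n$. By (3) and (10), $\|rf_n\|\le C(\lambda/n^3)^{1/2}$. The vectors
$$p_n=(\lambda n^3)^{1/2}G_n/r,\qquad q_n=(n^3/\lambda)^{1/2}\,rf_n$$
are therefore uniformly bounded. Since $H_lG_n=s_nG_n-f_n$ and $H_l$ is symmetric, for $j\ne n$
$$\langle G_j,G_n\rangle=\kappa_{jn}\big(\langle p_j,q_n\rangle-\langle q_j,p_n\rangle\big),\qquad \kappa_{jn}=\frac{(jn)^{-3/2}}{s_n-\bar s_j}.$$
It suffices to show that $\kappa$, with zero diagonal, is bounded on $\ell^2$. Then $\kappa\otimes1$ is bounded on $\ell^2\otimes L^2$, which controls the off-diagonal terms in (11), and (10) controls the diagonal ones.

Since $\kappa_{nj}=-\bar\kappa_{jn}$, take $j<n$. With the unperturbed levels in place of $s_n,s_j$, the entry is
$$\kappa^0_{jn}=\frac{2\sqrt{jn}}{n^2-j^2},\qquad \Big|\kappa^0_{jn}-\frac1{n-j}\Big|\le\frac1{n+j}.$$
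Moreover $|s_n-E_n|+|s_j-E_j|\le1/(4j^3)\le\frac23(E_n-E_j)$, so
$$|\kappa_{jn}-\kappa^0_{jn}|\le\kappa^0_{jn}\,\frac{3n^2}{2j(n^2-j^2)}.$$
The right side is at most $3(n-j)^{-2}$ for $n\le2j$, and at most $C/(n+j)$ for $n>2j$. Thus
$$\kappa_{jn}=\frac1{n-j}+O\Big(\frac1{(n-j)^2}+\frac1{n+j}\Big).$$
The matrices $1/(n-j)$ and $1/(n+j)$ are bounded by Hilbert's inequalities [14], and $(n-j)^{-2}$ is a summable convolution kernel. This proves (11).

*(b)* The function $\zeta\mapsto\sum a_n(G_n(\zeta)-u_n)$ is holomorphic, vanishes at $0$, and is bounded by $C\|a\|$ for $|\zeta|\le\rho$. The Schwarz lemma gives
$$\Big\|\sum_na_n(G_n(1)-u_n)\Big\|\le C\|a\|/\rho\le Cr_s\|a\|.\tag{12}$$
Normalise $w_n$ by $\tilde v_n=G_n(1)$. Then (5) and (10) give
$$M_n\le C\lambda^{-1}n^{-3/2}.\tag{13}$$
On $r>2r_s$ we have $y_n=v_n/N^2$, so $|y_n-v_n|\le2r_s|v_n|/r$. By (4), (10) and (13),
$$\|y_n-\tilde v_n\|\le Cr_s^{3/2}M_n+C\lambda r_sM_nr_0^{1/2}+Cr_s\big(M_nr_0^{1/2}+\|\tilde v_n/r\|\big)\le Cr_s\lambda n^{-3/2}.$$
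Now
$$\sum_{n\ge\lambda}\lambda^2n^{-3}\le C.\tag{14}$$
The Cauchy–Schwarz inequality and (12) give (6) for finitely supported $a$, and hence for all $a\in\ell^2$.

*(c)* The region $x\le2r_s$ is $r\le2r_s$. There $N^2=(r_s/r)e^{(x-r)/r_s}$, so $N^2\le e^{x/r_s}$ and $|N^{2\tau}|\le Ce^{x\operatorname{Im}k}$. The first bound in (7) follows from $w=rN^{2\tau}g$, Lemma A1(i) and (13). Differentiating the same formula gives
$$\partial_xw+ikw=N^2\Big[\frac1r+ik\Big(1+\frac{r_s}r\Big)+\frac{g'}g\Big]w ,$$
and Lemma A1(i) bounds the bracket by $C\lambda^2/r_s$. ∎

## IV. The decay law

### A. Truncated resonant states

The functions $w_{nl}$ grow towards the horizon. We cut them off along an ingoing light ray:
$$\Theta_{nl}(t)=e^{-itz_{nl}}\,\mathbf 1_{\{x>-ct\}}\,w_{nl},\qquad t\ge0 .$$
Near the horizon the field equation is almost the free wave equation, so this front hardly disperses. The next lemma converts approximate solutions of the field equation into statements about its positive-frequency evolution.

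**Lemma 2 (Energy estimate).** *Let $A=\sqrt{K_c}$, let $\Phi$ be a $C^2$ function of $t$ with values in $D(K_c)$, and put $\mathcal E=\ddot\Phi+K_c\Phi$. For $t\ge t_0$,*
$$\big\|i\dot\Phi(t)-e^{-i(t-t_0)A}\,i\dot\Phi(t_0)\big\|\le\|i\dot\Phi(t_0)-A\Phi(t_0)\|+\int_{t_0}^t\|\mathcal E\|\,dt'.$$

*Proof.* The vectors $\psi_\pm=\frac12(i\dot\Phi\pm A\Phi)$ satisfy $i\dot\psi_\pm=\pm A\psi_\pm-\mathcal E/2$, and their sum is $i\dot\Phi$. By Duhamel's formula, the vector on the left equals $(e^{i(t-t_0)A}-e^{-i(t-t_0)A})\psi_-(t_0)$ up to a term of norm at most $\int\|\mathcal E\|$. ∎

**Lemma 3 (Truncated states).** *For all $n>l$ and $t\ge0$,*
$$\|e^{-itP_c}\Theta_{nl}(0)-\Theta_{nl}(t)\|\le C\alpha^{5/2}\lambda n^{-3/2}.$$

*Proof.* Put $w=w_{nl}$ and $\omega=c^2+z_{nl}=ck$. Let $\theta$ be smooth, with $\theta=0$ on $(-\infty,-2]$ and $\theta=1$ on $[-1,\infty)$. We apply Lemma 2 to
$$\Phi(t)=\omega^{-1}\theta(cx+c^2t)\,e^{-i\omega t}w .$$
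The interval $I_t=\{x:-2\alpha\le x+ct\le0\}$ has length $2\alpha$. Since $|\operatorname{Im}k|\le1$, (7) gives
$$\|e^{-i\omega t}w\|_{L^2(I_t)}\le\delta:=C\alpha^{5/2}\lambda^{-1}n^{-3/2}.$$
Hence $i\dot\Phi=(\theta+ic^2\theta'/\omega)e^{-i\omega t}w$ differs from $e^{-ic^2t}\Theta_{nl}(t)$ by $O(\delta)$ in norm.

Since $w$ solves $K_cw=\omega^2w$ as a differential equation and the cut-off moves at speed $c$, the terms in $\theta''$ cancel:
$$\mathcal E=-2c^3\omega^{-1}\theta'\,e^{-i\omega t}(\partial_xw+ikw).$$
On the support of $\theta'$ one has $x\le-\alpha-ct$. By (7), $\|\mathcal E(t)\|\le C\lambda^2\delta\,(c/r_s)e^{-ct/r_s}$, and the integral over $t\ge0$ is at most $C\lambda^2\delta$.

At $t=0$, using $\omega-A=(\omega+A)^{-1}(\omega^2-K_c)$,
$$i\dot\Phi-A\Phi=\frac{ic^2}{\omega}\theta'w+\frac{c^2}{\omega}(\omega+A)^{-1}\big(c^2\theta''w+2c\,\theta'\partial_xw\big).$$
Here $\|(\omega+A)^{-1}\|\le1/\operatorname{Re}\omega\le Cc^{-2}$. On the support of $\theta'$, (7) gives $|\partial_xw|\le C\lambda^2c|w|$, because $r_s^{-1}e^{-\alpha/r_s}$ is bounded. So this vector also has norm at most $C\lambda^2\delta$. The claim follows from Lemma 2 and $A=c^2+P_c$. ∎

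### B. The law in operator norm

For $t\ge0$ define the contraction semigroup
$$T_c(t)=\sum_{n>l\ge0}e^{-itz_{nl}}\Pi_{nl}+e^{-itF_c(H_S)}(1-\Pi).\tag{15}$$
We write $u_{nlm}$ and $\Theta_{nlm}$ for $u_{nl}$ and $\Theta_{nl}$ placed in the sector $(l,m)$.

**Theorem 2 (Decay law).** *Let $\alpha\le\alpha_0$.*

*(a) For every $u=\sum a_{nlm}u_{nlm}\in\operatorname{Ran}\Pi$,*
$$\sup_{t\ge0}\Big\|e^{-itP_c}\mathcal U_c^*u-\sum a_{nlm}\Theta_{nlm}(t)\Big\|\le C\alpha^2\|u\|.$$

*(b) Outside $r=2r_s$,*
$$\sup_{t\ge0}\big\|\chi_c\,\mathcal U_ce^{-itP_c}\mathcal U_c^*\Pi-T_c(t)\Pi\big\|\le C\alpha^2 .$$

*(c) The compressed evolution satisfies*
$$C^{-1}\alpha^2\le\sup_{t\ge0}\big\|\Pi\,\mathcal U_ce^{-itP_c}\mathcal U_c^*\Pi-T_c(t)\Pi\big\|\le C\alpha^2 .$$
*The lower bound holds whatever numbers are put in place of the $e^{-itz_{nl}}$.*

*Proof.* The sectors are orthogonal and the constants are uniform, so we work in one sector, with $a$ finitely supported.

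*(a)* The functions $\mathcal U_c\Theta_n(0)$ and $y_n$ differ only where $0<x<2r_s$. By (7), their difference has norm at most $Cr_s^{3/2}n^{-3/2}$. So (6) gives $\|\mathcal U_c\sum a_n\Theta_n(0)-u\|\le C\alpha^2\|a\|$. Applying $\mathcal U_c^*$,
$$\Big\|\sum a_n\Theta_n(0)-\mathcal U_c^*u\Big\|\le C\alpha^2\|a\|.$$
Now apply $e^{-itP_c}$. By (14), the errors of Lemma 3 sum to at most $C\alpha^{5/2}\|a\|$.

*(b)* We have $\chi_c\mathcal U_c\Theta_n(t)=e^{-itz_n}y_n$. Combine (a) with (6) for the coefficients $a_ne^{-itz_n}$, whose norm is at most $\|a\|$.

*(c), upper bound.* By (8), $\|r^{-1}\Pi\|\le C$. Hence $\|\Pi(1-\chi_c)\|\le Cr_s$, and the bound follows from (b).

*(c), lower bound.* Let $\delta$ be the supremum in (c), and take $l=2$. The matrix element $\langle\mathcal U_c^*u_4,e^{-itP_c}\mathcal U_c^*u_3\rangle$ has modulus at most $\delta$ for $t\ge0$. By complex conjugation the same holds for $t\le0$. For $s=i-1/(2c^2)$, partial fractions give
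$$(1+i/c^2)(S_c-s)^{-1}=(P_c-i)^{-1}-(P_c+2c^2+i)^{-1}.$$
Each term on the right is an integral of $e^{\mp itP_c}$ over $t\ge0$ against a weight of modulus $e^{-t}$. Therefore
$$|\langle\mathcal U_c^*u_4,(S_c-s)^{-1}\mathcal U_c^*u_3\rangle|\le2\delta.\tag{16}$$

By (2), as a differential expression on $r>r_s$,
$$\mathcal U_cS_c\mathcal U_c^*=H_2+r_sV_1-r_s^2\Big(\frac1{2r}\partial_r^2\frac1r+\frac1{8r^4}\Big),\qquad V_1=\frac12\Big(\frac1r\partial_r^2+\partial_r^2\frac1r\Big)-\frac3{r^3}.$$
Let $\vartheta$ be smooth, zero on $(-\infty,2]$ and one on $[3,\infty)$. Put $\phi_j=\mathcal U_c^*(\vartheta(r/r_s)u_j)$ for $j=3,4$. Since $u_j$ is smooth and vanishes to third order at the origin,
$$\|\phi_j-\mathcal U_c^*u_j\|=O(r_s^{7/2}),\qquad \|\mathcal U_c(S_c-E_j)\phi_j-r_sV_1u_j\|=O(r_s^{3/2}).$$
Apply the identity $(S_c-s)^{-1}\phi_j=(E_j-s)^{-1}[\phi_j-(S_c-s)^{-1}(S_c-E_j)\phi_j]$ to $\phi_3$, and the same identity with $\bar s$ to $\phi_4$. The matrix element in (16) becomes
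$$-\frac{r_s\langle u_4,V_1u_3\rangle}{(E_3-s)(E_4-s)}+O(r_s^{3/2}).$$
The radial equation gives
$$2\langle u_4,V_1u_3\rangle=\Big\langle u_4,\Big(\frac6{r^3}-\frac4{r^2}+\frac{25}{144\,r}\Big)u_3\Big\rangle .$$
The product $u_3u_4$ is a non-zero multiple of $r^6(12-r)e^{-7r/12}$, and
$$I_j:=\int_0^\infty r^{6-j}(12-r)e^{-7r/12}\,dr=j\,(6-j)!\,(12/7)^{8-j}.$$
Thus $6I_3-4I_2+\frac{25}{144}I_1=-\frac{653}{12}(12/7)^7\ne0$, and (16) gives $\delta\ge C^{-1}r_s$. Only an off-diagonal element was used, which proves the last assertion. ∎

In particular, every normalised $u\in\operatorname{Ran}\Pi_{nl}$ obeys
$$\big|\langle\mathcal U_c^*u,e^{-itP_c}\mathcal U_c^*u\rangle-e^{-itz_{nl}}\big|\le C\alpha^2\qquad(t\ge0),$$
with one constant for all $n$ and $l$. This is the law asked for in Ref. [1]. Part (a) shows where the lost probability goes: it is carried by the ingoing wave in $-ct<x<2r_s$.

## V. The limit for arbitrary states

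### A. One-particle dynamics

For scattering states we compare the two theories through the tortoise coordinate, which accounts for the logarithmic Shapiro delay. Let $\mathcal J_c:\mathcal K_c\to L^2(\mathbb R^3)$ restrict each partial wave to $x>0$ and read $x$ as the radius. It discards only a part of the shell $r_s<r<2r_s$, and $\mathcal J_c^*$ is an isometry.

As $c\to\infty$, $r(x)\to x$ and $N\to1$ locally uniformly on $x>0$. Hence $\mathcal J_c\mathcal U_c^*\to1$ strongly. Expanding $\|(\mathcal U_c^*-\mathcal J_c^*)f\|^2$ then shows that
$$\|(\mathcal U_c^*-\mathcal J_c^*)f\|\to0\qquad(f\in L^2(\mathbb R^3)).\tag{17}$$
We shall use Theorem 2(a) of Ref. [1]: $\mathcal U_ce^{-itP_c}\mathcal U_c^*\to e^{-itH_S}$ strongly, uniformly on compact time intervals.

**Theorem 3 (Limit for all times).** *For every $f\in L^2(\mathbb R^3)$,*
$$\lim_{c\to\infty}\ \sup_{t\ge0}\big\|\mathcal J_ce^{-itP_c}\mathcal U_c^*f-T_c(t)f\big\|=0 .$$
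*If $\Pi f=0$, then also $\sup_{t\ge0}\|e^{-itP_c}\mathcal U_c^*f-\mathcal J_c^*T_c(t)f\|\to0$.*

*Proof.* All operators involved are contractions, so it suffices to treat total sets in $\operatorname{Ran}\Pi$ and in $\operatorname{Ran}(1-\Pi)$. Constants may now depend on $f$, but not on $c$ or $t$.

*Bound states.* Let $f=u_{nlm}$. We have $\mathcal J_c\Theta_{nl}(t)=e^{-itz_{nl}}\mathcal J_c\Theta_{nl}(0)$. The claim follows from Theorem 2(a) at times $0$ and $t$, together with $\mathcal J_c\mathcal U_c^*f\to f$.

*Scattering states.* In a fixed sector let $e_p$ be the regular Coulomb wave with $H_le_p=\frac12p^2e_p$, in the normalisation of the eigenfunction expansion. Take $f=\int a(p)e_p\,dp$ with $a\in C_c^\infty((0,\infty))$, and put
$$f_t=T_c(t)f=\int a(p)e^{-itF_c(p^2/2)}e_p\,dp .$$
Define $\tilde f_t$ in the same way, with amplitude $a(p)(1+p^2/c^2)^{-1/2}$.

For $p\in\operatorname{supp}a$, the standard asymptotics of Coulomb waves [15] give
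$$|\partial_p^je_p(r)|+|\partial_p^je_p'(r)|\le C_j(1+r)^j .$$
The velocity $\partial_pF_c(p^2/2)=p(1+p^2/c^2)^{-1/2}$ is bounded below on $\operatorname{supp}a$, and its derivatives are bounded, uniformly in $c$. Integration by parts therefore gives $|f_t|+|f_t'|\le C_j((1+r)/t)^j$ for every $j$. Splitting at $r=t^{3/4}$ and using $\|f_t\|=\|f\|$, we obtain
$$\|(1+r)^{-3/2}f_t\|+\|f_t\|_{H^1(0,2)}\le Ct^{-9/8}\qquad(t\ge1).\tag{18}$$
The same bound holds for $\tilde f_t$.

Regard these functions as functions of $x>0$. Let $\chi$ be smooth, zero for $x\le1$ and one for $x\ge2$, and put $\Phi(t)=c^{-2}e^{-ic^2t}\chi\tilde f_t$. Then
$$i\dot\Phi=e^{-ic^2t}\chi f_t,\qquad \mathcal E=2e^{-ic^2t}(S_c\chi-\chi H_l)\tilde f_t .$$
For $x\ge1$ one has $0\le x-r\le r_s\ln(x/r_s)\le(r_sx)^{1/2}$. Hence
$$\Big|W_l-\frac{\Lambda}{2x^2}+\frac1x\Big|\le Cx^{-3/2},$$
and (18) gives $\|\mathcal E(t)\|\le Ct^{-9/8}$. Since $|F_c(s)|\le2|s|$,
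$$\|i\dot\Phi-A\Phi\|\le\|f_t-\tilde f_t\|+2c^{-2}\|S_c\chi\tilde f_t\|\le Cc^{-2}.$$
Lemma 2 and (18) now give, for $t\ge t_0\ge1$,
$$\big\|\mathcal J_c^*f_t-e^{-i(t-t_0)P_c}\mathcal J_c^*f_{t_0}\big\|\le C\big(c^{-2}+t_0^{-1/8}\big).$$

On $[0,t_0]$ we have $f_t\to e^{-itH_S}f$ uniformly, and these limits form a compact set. The convergence quoted from Ref. [1] and (17) therefore imply
$$\sup_{0\le t\le t_0}\|e^{-itP_c}\mathcal U_c^*f-\mathcal J_c^*f_t\|\to0 .$$
Let first $c\to\infty$ and then $t_0\to\infty$. This proves the second statement, and applying $\mathcal J_c$ proves the first. ∎

### B. Absorption and two-point functions

For fixed $n$ and $l$, Theorem 3(b),(c) of Ref. [1] shows that the resonance tending to $E_n$ is unique, and that
$$\operatorname{Im}z_{nl}=-\gamma_{nl}\,\alpha^{4l+3}(1+o(1)),\qquad \gamma_{nl}=\frac{2^{4l+3}(n+l)!}{n^{2l+4}(n-l-1)!}\Big[\frac{(l!)^2}{(2l)!\,(2l+1)!}\Big]^2 .$$

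**Corollary 1 (Successive absorption of the multipoles).** *Let $f\in L^2(\mathbb R^3)$, let $L\ge0$ be an integer, let $\sigma>0$, and put $t=\sigma c^{4L+3}$. Then*
$$\lim_{c\to\infty}\|\mathcal J_ce^{-itP_c}\mathcal U_c^*f\|^2=\|(1-\Pi)f\|^2+\sum_{n>L}e^{-2\gamma_{nL}\sigma}\|\Pi_{nL}f\|^2+\sum_{n>l>L}\|\Pi_{nl}f\|^2 .$$

*Proof.* By Theorem 3 it suffices to compute the limit of $\|T_c(t)f\|^2$. The factor $e^{2t\operatorname{Im}z_{nl}}$ is at most $1$. It tends to $0$, $e^{-2\gamma_{nL}\sigma}$ or $1$ according as $l<L$, $l=L$ or $l>L$. Dominated convergence gives the result. ∎

Let $\hat\psi_c$ be the rescaled positive-frequency field of Ref. [1], and $\omega_c$ the Boulware state. For $f\in C_c^\infty(\mathbb R\times(\mathbb R^3\setminus\{0\}))$ and $c$ large, $\hat\psi_c(f)$ is the annihilation operator of
$$Z^c_f=\int(1+P_c/c^2)^{-1/2}e^{itP_c}\,\mathcal U_c^*f(t,\cdot)\,dt .$$
Theorem 2(d) of Ref. [1] states that $\mathcal U_cZ_f^c\to Z_f:=\int e^{itH_S}f(t,\cdot)\,dt$. Write $f^{(t)}$ for the translate of $f$ to the future by $t$.

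**Corollary 2 (Two-point functions).** *For test functions $f_1,f_2$ of this class,*
$$\lim_{c\to\infty}\ \sup_{t\ge0}\Big|\omega_c\big(\hat\psi_c(f_1^{(t)})\hat\psi_c(f_2)^*\big)-\langle Z_{f_1},T_c(t)Z_{f_2}\rangle\Big|=0 .$$

*Proof.* The two-point function equals $\langle Z^c_{f_1},e^{-itP_c}Z^c_{f_2}\rangle$. By (17), we may replace $Z^c_{f_1}$ by $\mathcal J_c^*Z_{f_1}$ and $Z^c_{f_2}$ by $\mathcal U_c^*Z_{f_2}$, with errors that vanish uniformly in $t$. Now apply Theorem 3. ∎

## VI. Discussion

On bounded time intervals the horizon disappears from the non-relativistic limit. Over all positive times it remains, as the damping in the semigroup (15). On the bound states this description holds in operator norm, however many levels are populated, and its error is exactly of order $\alpha^2$.

Three questions are not settled here.

1. *Rates in the continuum.* Theorem 3 gives strong convergence without a rate. A norm estimate for scattering states would need uniform control at zero energy and at large angular momentum.
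2. *Crossover to the tail.* Theorem 2 does not determine the time at which the power-law tail of Ref. [6] overtakes the exponential terms.
3. *Other horizons.* Appendix A uses the non-degeneracy of the horizon, and Lemma 2 uses $K_c\ge0$. Extremal and rotating black holes need further arguments.

## Appendix A: The near zone

**Lemma A1 (Near zone).** *Let $|s|\le\lambda^{-2}$ and $r_0=\lambda^2/200$. Then $g$ has no zero on $[r_s,r_0]$, and $g_0$ has none on $(0,r_0]$. Moreover:*

*(i) On these intervals, $|g'/g|\le C\lambda^2/r$, $|g(r)|\le C|g(r_0)|$ and $|g_0(r)|\le C|g_0(r_0)|$.*

*(ii) On $[2r_s,r_0]$, $|v_0'/v_0|\le C\lambda/r$ and $|v'/v-v_0'/v_0|\le C\lambda r_s/r^2$.*

*Proof.* Take $\alpha_0$ so small that $|\tau|\le1/160$ and $r_s\le1/800$. Put
$$\mu=\Lambda+r,\qquad Q=\Lambda-b,\qquad D=2r-r_s+2\tau r_s,\qquad h=g'/g .$$
Since $k^2r_s^2=2r_s+2sr_s^2$ and $|s|r\le1$, we have $|b|\le13r$ on $[r_s,r_0]$. Equation (1) becomes
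$$\Delta h'=Q-Dh-\Delta h^2,\qquad h(r_s)=\frac{Q(r_s)}{r_s(1+2\tau)},\tag{A1}$$
where $(r-r_s)+\frac78r\le\operatorname{Re}D\le2r$ and $|\operatorname{Im}D|\le r/80$.

*Barriers.* We claim that on $[r_s,r_0]$
$$|h|<U:=\frac{20\mu}{r},\qquad\text{and}\qquad \operatorname{Re}h>\frac{l}{4r}\ \text{ if }l\ge1.\tag{A2}$$
Both inequalities hold at $r_s$ for small $\alpha_0$. As long as they hold, $h$ is bounded and $g$ cannot vanish. Suppose there is a first point at which one of them fails. There $\Delta\operatorname{Re}h\ge-r/8$; for $l=0$ this follows from $|h|\le20$ and $r\le1/200$.

If $|h|=U$ at that point, then (A1) and $\Delta U'\ge-(r-r_s)U$ give
$$\Delta(|h|-U)'\le13\mu-\tfrac34rU=-2\mu<0,$$
which is impossible at a first crossing.

If instead $l\ge1$ and $\operatorname{Re}h=l/4r$, we use $r\le\Lambda/100$ and $l\le\Lambda/2$ to obtain
$$\Delta(\operatorname{Re}h)'\ge\Lambda-13r-\frac\mu4-\frac l2-\frac{l^2}{16}>0 .$$
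Since $l/4r$ is decreasing, this is impossible too. This proves (A2).

The same argument applies to $h_0=g_0'/g_0$, with $r_s=\tau=0$ and with $b$ replaced by $b_0=2r+2sr^2$. The initial inequalities follow from $h_0=l/r-1/\lambda+O(r)$.

Integrating (A2) gives, for $t\le r\le r_0$ in the respective intervals,
$$\Big|\frac{g(t)}{g(r)}\Big|+\Big|\frac{g_0(t)}{g_0(r)}\Big|\le C(t/r)^{l/4}.\tag{A3}$$
Together with $\mu\le2\lambda^2$, this proves (i).

*Comparison.* Put $\eta=\Delta h$ and $\eta_0=r^2h_0$. By (1), $(\eta g)'=(Q-2\tau r_sh)g$, and the coefficient on the right is $O(\mu)$. Since $\eta(r_s)=0$, (A3) gives $|\eta|\le C\mu r/\lambda$. The same bound holds for $\eta_0$. Hence
$$|h|+|h_0|\le\frac{C\mu}{\lambda r}\le\frac{C\lambda}{r}\qquad(2r_s\le r\le r_0).$$
The difference $e=\eta-\eta_0$ obeys the Wronskian identity
$$(e\,gg_0)'=\big(b_0-b-2\tau r_sh-rr_shh_0\big)gg_0 .$$
We have $|b-b_0|\le Cr_s$, so the coefficient on the right is bounded by $Cr_s\mu/r$ on $[2r_s,r_0]$. Also $|e(2r_s)|\le C\lambda r_s$. By (A3),
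$$|e(r)|\le C\lambda r_s+Cr_s\int_0^r\Big(\frac\Lambda t+1\Big)\Big(\frac tr\Big)^{l/2}dt\le C\lambda r_s .$$
For $l=0$ the term $\Lambda/t$ is absent. Finally,
$$\frac{v_0'}{v_0}=\frac1r+h_0,\qquad \frac{v'}v-\frac{v_0'}{v_0}=\frac1\Delta\Big(\frac{r_s}2+\tau r_s+e+\frac{r_s\eta_0}{r}\Big),$$
which gives (ii). ∎

## Appendix B: The Coulomb resolvent

By Hardy's inequality, $r^{-1}$ is bounded from the form domain $H_0^1(0,\infty)$ of $H_l$ to $L^2$. The weighted resolvents below are therefore bounded operators. The point is that their norms are uniform in $n$ and $l$.

**Lemma B1 (Weighted resolvent).** *For $n>l$, $s\in D_n$ and $B=\lambda^{1/2}r^{-1}+n^{-3/2}$,*
$$\|Bu_{nl}\|\le Cn^{-3/2},\qquad \|BR^\perp(s)B\|\le C .$$

*Proof.* For $j=1,2$ let $\nu_j=n+j/3$, $\sigma_j=-1/(2\nu_j^2)$ and $R_j=(H_l-\sigma_j)^{-1}$. Both points lie in $(E_n,E_{n+1})$. Their distances from each other and from the spectrum are comparable to $n^{-3}$.

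*Two real energies.* Put $r=e^y$ and $\psi=r^{1/2}\varphi(y)$, so that $\|\psi/r\|_{L^2(dr)}=\|\varphi\|_{L^2(dy)}$. The equation $(H_l-\sigma_j)\psi=f/r$ becomes
$$\big(\mathcal M_j+(l+\tfrac12)^2\big)\varphi=2r^{1/2}f,\qquad \mathcal M_j=-\partial_y^2-2e^y+\nu_j^{-2}e^{2y},$$
and $\|r^{1/2}f\|_{L^2(dy)}=\|f\|_{L^2(dr)}$.

The Morse operator $\mathcal M_j$ is essentially self-adjoint on $C_c^\infty(\mathbb R)$. Its spectrum consists of $[0,\infty)$ and the eigenvalues $-(\nu_j-p-\frac12)^2$, for integers $0\le p<\nu_j-\frac12$ [12]. Since $\nu_j$ is at distance $\frac13$ from the integers, the point $-(l+\frac12)^2$ is at distance at least $(l+\frac12)/3$ from this spectrum. Hence
$$\|r^{-1}R_jr^{-1}\|\le12/\lambda.\tag{B1}$$

*The mixed bound.* For $E$ in the spectrum of $H_l$, the numbers $E-\sigma_1$ and $E-\sigma_2$ have the same sign and comparable size. The spectral theorem gives
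$$R_2-R_1=(\sigma_2-\sigma_1)R_1R_2\ge C^{-1}n^{-3}R_1^2 .$$
With (B1) this yields $\|R_1r^{-1}\|^2\le Cn^3/\lambda$. Since also $\|R_1\|\le Cn^3$,
$$\|R_1B\|\le Cn^{3/2},\qquad \|BR_1B\|\le C.\tag{B2}$$
The bound on $Bu_{nl}=(E_n-\sigma_1)BR_1u_{nl}$ follows.

*Complex energies.* Let $\pi=|u_{nl}\rangle\langle u_{nl}|$. Two applications of the resolvent identity give
$$R^\perp(s)=R_1-\frac{\pi}{E_n-\sigma_1}+(s-\sigma_1)R_1(1-\pi)R_1+(s-\sigma_1)^2R_1R^\perp(s)R_1 .$$
On $D_n$ we have $|s-\sigma_1|\le Cn^{-3}$ and $\|R^\perp(s)\|\le4n^3$. By (B2) and the bound on $Bu_{nl}$, each of the four terms is uniformly bounded after multiplication by $B$ on both sides. ∎
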